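# Weyl's law for the pseudo-relativistic pair operator, and the exact extent of its failure in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bound states of two pseudo-relativistic particles in dimension $d\ge3$ as the total momentum $p$ tends to infinity. We prove Weyl's law for all eigenvalue moments of order $\gamma\ge0$ with $(d,\gamma)\ne(3,0)$, without smoothness assumptions and allowing subcritical Coulomb singularities. For the number of eigenvalues in $d=3$, Weyl's law can fail for smooth integrable potentials. We determine how often and by how much, and give a sharp entropy condition for its validity. We also obtain the asymptotics for slowly decaying potentials. This answers questions left open by Vugalter and Weidl.

## 1. Introduction

### 1.1 Setting

Fix $d\ge3$, a total mass $M>0$, and $\mu_\pm>0$ with $\mu_++\mu_-=1$. Put $\nu=(d-1)/2$ and $D=-i\nabla$. Write $x=(x_1,x')$ and $\xi=(\eta,\zeta)$ for points of $\mathbb R\times\mathbb R^{d-1}$. The pair operator at total momentum $(p,0,\dots,0)$ is
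$$H_p(V)=T_p(D)-V,\qquad T_p(\xi)=\sum_\pm\sqrt{(\eta\mp\mu_\pm p)^2+|\zeta|^2+\mu_\pm^2M^2}-\sqrt{p^2+M^2}.$$

We call a real $V\in L^2_{\rm loc}(\mathbb R^d)$ *admissible* if, for some $0\le a<2$ and $b\ge0$,
$$\int V_+|u|^2\le a\langle u,|D|u\rangle+b\|u\|^2\qquad(u\in H^{1/2}).$$
Since $T_p(\xi)-2|\xi|$ is bounded, this is the usual condition making $H_p(V)$ bounded below on $C_c^\infty$. We take the Friedrichs extension. By Sobolev's inequality the condition holds if $V_+\in L^d+L^\infty$. By Kato's inequality it holds in $d=3$ if $V\le g/|x|$ with $g<4/\pi$.

Let $E_i$ be the negative eigenvalues, with orthonormal eigenfunctions $\psi_i$. For $\gamma\ge0$ put
$$R_\gamma(p,V)=\sum_i|E_i|^\gamma,\qquad N_p(V)=R_0(p,V),\qquad \rho_{\gamma,p}=\sum_i|E_i|^\gamma|\psi_i|^2 .$$
We set $R_\gamma=\infty$ if the negative spectrum is not discrete. The quantity $S_p$ of [VW] is $R_1/p$. With $|B^d|$ the volume of the unit ball, let
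$$L_\gamma=\frac{|B^d|}{2^{(3d+1)/2}\pi^d}\,\frac{\Gamma(\gamma+1)\Gamma(\nu+1)}{\Gamma(\gamma+\nu+1)} .$$
For $d=3$ we have $L_0=1/(24\pi^2)$.

### 1.2 Previous results

Vugalter and Weidl [VW] proved the following.

* For $\gamma=0,1$ and $p\ge M$, one has $R_\gamma\le C\big(p^{\nu+1}\int V_+^{\gamma+\nu}+\int V_+^{\gamma+d}\big)$ if $d\ge4$. For $d=3$ the first term carries an extra factor $1+\log(p/M)$.
* (Their Theorem 5.) $R_1\sim L_1p^{\nu+1}\int V_+^{\nu+1}$ if $d\ge4$ and $V\in L^{\nu+1}\cap L^{d+1}$. For $d=3$ they need $V\in L^\theta\cap L^4$ with $\theta<2$, and bounded continuous second derivatives.
* (Their Theorem 6.) $p^{-\nu-1}\int U\rho_{0,p}\to L_0\int UV^\nu$ for nonnegative $U,V\in L^\theta\cap L^{d+1}$, $\theta<\nu+1$, with bounded second derivatives. For $N_p$ itself this gives only a lower bound.
* In $d=3$, $N_p=O(p^2)$ for bounded potentials with a repulsive tail. They also remark that $N_p=o(p^2\log p)$ for $V\in L^1\cap L^3$.

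They left open the asymptotics of $N_p$, the asymptotics of $R_1$ for all $V\in L^2\cap L^4(\mathbb R^3)$, the extent to which the logarithms can be removed, and the asymptotics for slowly decaying potentials.

Cwikel–Lieb–Rozenblum bounds for general kinetic energies were later developed in [F, HHRV, HKRV]. Hoang, Hundertmark, Richter and Vugalter [HHRV] bound the number of negative eigenvalues of $T(D)-V$ by $C\int G(CV_+)$, where $G(u)=u\int_{T<u}T^{-1}$, and apply this to the pair operator. In $d=3$ their bound is not of semiclassical type, and they expect corrections to the semiclassical picture there. I know of no asymptotic result for $p\to\infty$ beyond [VW].

The case $d=3$ resembles the two-dimensional Schrödinger operator. For that operator, $L\log L$ estimates go back to Solomyak [So]; see [SZ] for their form and limitations on the whole plane. We do not use these results.

### 1.3 New results

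**Theorem A.** *Let $\gamma\ge0$, $(d,\gamma)\ne(3,0)$, and let $V$ be admissible. Then*
$$\lim_{p\to\infty}p^{-\nu-1}R_\gamma(p,V)=L_\gamma\int V_+^{\gamma+\nu}\in[0,\infty].$$
*If the integral is finite, then $p^{-\nu-1}\rho_{\gamma,p}\to L_\gamma V_+^{\gamma+\nu}$ in $L^1(\mathbb R^d)$. Moreover,*
$$R_\gamma(p,V)\le C_{d,\gamma,a}\,p^{\nu+1}\int V_+^{\gamma+\nu}\qquad(p\ge\max\{M,b\}),\tag{1}$$
$$R_\gamma(p,V)\le C_{d,\gamma}\Big(p^{\nu+1}\int V_+^{\gamma+\nu}+\int V_+^{\gamma+d}\Big)\qquad(p\ge M).\tag{2}$$

This contains Theorem 5 of [VW] and gives the asymptotics of $N_p$ for $d\ge4$. Inequality (2) removes the logarithm from their bound on $R_1$; it can also be deduced from the general bound of [HHRV]. The next statement strengthens their Theorem 6.

**Corollary.** *Let $d\ge3$, let $V$ be admissible with $V_+\in L^{\nu+1}$, and let $0\le U\in L^{\nu+1}\cap L^\infty$. Then $\int U\,|p^{-\nu-1}\rho_{0,p}-L_0V_+^\nu|\to0$.*

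Now let $(d,\gamma)=(3,0)$. Put
$$w(V)=\frac1{24\pi^2}\int V_+,\qquad \Delta_j=[2^{j-1},2^j]\quad(j\ge1).$$
For $0\le U\in L^1$ write $U[E]=\int_EU$. With $Q$ running over the unit cubes of $\mathbb Z^3$, define the *local entropy*
$$\mathcal H(U)=\sum_Q\mathcal H_Q(U),\qquad \mathcal H_Q(U)=\int_QU\log\frac U{U[Q]}\in[0,\infty].$$
Cubes with $U[Q]=0$ contribute zero.

**Theorem B.** *Let $d=3$.*

*(a) For every admissible $V$, $\ \liminf_{p\to\infty}p^{-2}N_p(V)=w(V)$.*

*(b) Let $V$ be admissible with $\int V_+\log(2+V_+)<\infty$, for example $V\in L^1\cap L^3$. There are numbers $h_j\ge0$ and $C=C(a,M)$ such that*
$$N_p(V)\le Cp^2\Big(\int V_++h_j\Big)\qquad(p\in\Delta_j,\ p\ge\max\{M,b\}),$$
$$\sum_j\frac{h_j}j\le C\int V_+\log(2+V_+),\qquad \sum_jh_j\le C\,\mathcal H(V_+).$$
*Furthermore, $p^{-2}N_p(V)\to w(V)$ as $p\to\infty$ outside $\bigcup_{j\in\mathcal J}\Delta_j$, for a set $\mathcal J\subset\mathbb N$ with*
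$$\sum_{j\in\mathcal J}\frac1j\Big(1+\sup_{p\in\Delta_j}p^{-2}N_p(V)\Big)<\infty .$$

*(c) Conversely, let $\omega_j\ge0$ and $\sum_j\omega_j/j<\infty$. There is $0\le V\in C^\infty\cap L^1$, bounded together with all its derivatives, such that $N_p(V)\ge\omega_jp^2$ for all large $j$ and all $p\in\Delta_j$.*

Thus, for an infinite set $\mathcal J$, some $V\in L^1\cap L^3$ has $p^{-2}N_p(V)\to\infty$ along $\bigcup_{j\in\mathcal J}\Delta_j$ if and only if $\sum_{j\in\mathcal J}1/j<\infty$.

The logarithm in the bound of [VW] on $N_p$ cannot be replaced by any $f(p)=o(\log p)$, even with a constant depending on $V$. Indeed, choose increasing $j_n$ with $f(2^{j_n})\le4^{-n}j_n$, and apply (c) with $\omega_{j_n}=2^{-n}j_n$ and $\omega_j=0$ otherwise.

**Theorem C.** *Let $d=3$.*

*(a) If $V$ is admissible, $V_+\in L^1$ and $\mathcal H(V_+)<\infty$, then $p^{-2}N_p(V)\to w(V)$, and $p^{-2}\rho_{0,p}\to L_0V_+$ in $L^1$.*

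*(b) If $0\le V\in L^1\cap L^3$ and $\mathcal H(V)=\infty$, there is $\tilde V$, equimeasurable with $V$ on every unit cube $Q$, with $\limsup_{p\to\infty} p^{-2}N_p(\tilde V)=\infty$.*

The entropy is finite if $\int V_+\log(2+|x|+V_+)<\infty$. To see this, use $-s\log s\le s\log(1/y)+y$ with $s=V_+[Q]$ and $y=(2+\operatorname{dist}(0,Q))^{-4}$. For example, the Yukawa potential $ge^{-|x|}/|x|$ with $0<g<4/\pi$ has $N_p\sim gp^2/(6\pi)$, although its classical phase-space volume is infinite for every $p$.

Finally, on the slab $\Sigma=\{k=(k_1,k'):-\mu_-<k_1<\mu_+\}$ put
$$\tau^{(m)}(k)=\frac{|k'|^2+m^2k_1^2}{2(\mu_+-k_1)(\mu_-+k_1)},$$
and put $\tau^{(m)}=\infty$ elsewhere.

**Theorem D.** *Let $d\ge3$, $\gamma\ge0$ and $\gamma+\nu<\theta<\gamma+d/2$. Let $V$ be admissible with $V_+\in L^{\gamma+\nu}_{\rm loc}$, and suppose that $V(x)=|x|^{-d/\theta}(\Phi(x/|x|)+o(1))$ as $|x|\to\infty$, with $\Phi$ bounded and measurable. Then*
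$$\lim_{p\to\infty}\frac{R_\gamma(p,V)}{p^{1+\theta-\gamma}}=\frac{\Gamma(\gamma+1)\Gamma(\theta-\gamma)}{(2\pi)^d\,d\,\Gamma(\theta)}\int_{\mathbb S^{d-1}}\Phi_+^\theta\ \int_\Sigma\tau^{(M)}(k)^{\gamma-\theta}\,dk<\infty .$$

This covers the model potentials $\min\{1,v|x|^{-d/\theta}\}$ whose phase-space integrals are computed in Appendix I of [VW].

The main new argument is in Section 5. Sections 2–4 prove Theorems A and D, and Section 6 constructs the counterexamples.

## 2. Preliminaries

The *index* of a Hermitian form is the supremum of the dimensions of subspaces on which it is negative definite. It is subadditive in the form. It is at most $n$ if the form is nonnegative on a subspace of codimension $n$. For $t\ge0$, $N_p(V-t)$ is the index of $T_p+t-V$ on $C_c^\infty$, and
$$R_\gamma(p,V)=\gamma\int_0^\infty N_p(V-t)\,t^{\gamma-1}dt\qquad(\gamma>0).\tag3$$
We write $n(s,K)$ for the number of eigenvalues of $K$ exceeding $s$. The Fourier transform is unitary. Throughout, $p\ge M$.

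### 2.1 The symbol

Let $\mathcal E=\sqrt{p^2+M^2}\le\sqrt2p$, $s=p\eta/\mathcal E$ and $q^2=|\zeta|^2+M^2\eta^2/\mathcal E^2$. Then $s^2+q^2=|\xi|^2$ and
$$T_p=\sum_\pm\sqrt{(\mu_\pm\mathcal E\mp s)^2+q^2}-\mathcal E.\tag4$$
The triangle inequality in $\mathbb R^2$ gives
$$T_p\ge\sqrt{\mathcal E^2+4q^2}-\mathcal E,\qquad 2|\xi|-3p\le T_p\le2|\xi|.\tag5$$
Consequently,
$$T_p\ge c_\Lambda\,p^{-1}\big(|\zeta|^2+M^2\eta^2/p^2\big)\quad\text{if }|\xi|\le\Lambda p,\tag6$$
$$T_p(\xi)\le E\le p\ \Longrightarrow\ |\xi|\le2p,\quad|\zeta|^2\le pE.\tag7$$

### 2.2 A priori bounds

The next lemma is Rumin's argument [Ru], as adapted by Frank [F].

**Lemma 1.** *Let $U\ge0$, and let $n(t)$ be the index of $T_p+t-U$ on the functions $u\in H^{1/2}$ with $\hat u$ supported in a measurable set $\Omega$. Then*
$$n(t)\le(2\pi)^{-d}\int_{\mathbb R^d}\int_\Omega\Big(\frac{4U(x)}{T_p(\xi)+t}-1\Big)_+d\xi\,dx.\tag8$$
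*Moreover, $n(0)$ (for $\gamma=0$) and $\gamma\int_0^\infty n(t)t^{\gamma-1}dt$ (for $\gamma>0$) are at most*
$$(2\pi)^{-d}\int 4U(x)\int_0^{4U(x)}E^{\gamma-2}\,|\Omega\cap\{T_p<E\}|\,dE\,dx.\tag9$$

*Proof.* Put $T=T_p+t$. In a negative subspace of dimension $N$, choose a basis $u_i$ with $T^{1/2}\hat u_i$ orthonormal. Then $N\le\int U\sum_i|u_i|^2$. Let $u_i^E=1_{\{T>E\}}(D)u_i$, so that $\int_0^\infty\|u_i^E\|^2dE=1$. Bessel's inequality, applied to $u_i-u_i^E$, gives
$$\sum_i|u_i(x)|^2\le2\sum_i|u_i^E(x)|^2+2g(E),\qquad g(E)=(2\pi)^{-d}\int_{\Omega\cap\{T\le E\}}T^{-1}.$$
Integrating over $0<E<4U(x)$ and over $x$ yields $4N\le2N+2\int\int_0^{4U}g\,dE\,dx$. This is (8).

For (9), write the integrand in (8) as $4U\int_0^{4U}1_{\{T_p+t<E\}}E^{-2}dE$. Then set $t=0$ or integrate in $t$. ∎

Let $R^\Lambda_\gamma(p,U)$ be the quantity bounded by (9) when $\Omega=\{|\xi|\le\Lambda p\}$. By (6),
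$$|\Omega\cap\{T_p<E\}|\le Cp\min\{(pE)^\nu,\ M^{-1}(pE)^{d/2}\}.$$
Hence, with $C=C(d,\gamma,\sigma,\Lambda)$,
$$R_\gamma^\Lambda(p,U)\le Cp^{1+\sigma}M^{2\nu-2\sigma}\int U^{\gamma+\sigma}\qquad\text{if }\nu\le\sigma\le\tfrac d2,\quad \gamma+\sigma>1.\tag{10}$$
Subadditivity of the index gives $R^\Lambda_\gamma(p,U'+U'')\le R^\Lambda_\gamma(p,2U')+R^\Lambda_\gamma(p,2U'')$.

**Lemma 2.** *Let $V$ be admissible. There are $A\geq 1$ and $\Lambda=2^l$, $l\in\mathbb N$, depending only on $a$, with the following property. Suppose $V\le W+U$, where $W$ is bounded and $0\le U\le V_+$. Let $0<\varepsilon<1$ and $p\ge\max\{M,b,2\|W\|_\infty/\varepsilon\}$. Then*
$$R_\gamma(p,V)\le R_\gamma(p,W^\varepsilon)+R^\Lambda_\gamma(p,AU/\varepsilon),\qquad W^\varepsilon=\frac{W+\varepsilon|W|}{1-\varepsilon}.$$

*Proof.* Choose $\kappa\in(0,1]$ with $(1+\kappa)a<2$. Put $A=1+1/\kappa$ and take $\Lambda\ge6/(2-(1+\kappa)a)$. Split $u=u_0+u_1$ into frequencies $|\xi|\le\Lambda p$ and $|\xi|>\Lambda p$. Pointwise,
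$$V|u|^2\le(W+\varepsilon|W|+AU)|u_0|^2+\big(2\varepsilon^{-1}|W|+(1+\kappa)V_+\big)|u_1|^2.$$
For $|\xi|>\Lambda p$, (5) gives $T_p-(1+\kappa)(a|\xi|+b)\ge p$. So the total contribution of $u_1$ to the form is nonnegative, and
$$\langle u,(T_p+t-V)u\rangle\ge(1-\varepsilon)\langle u_0,(T_p+t-W^\varepsilon)u_0\rangle+\varepsilon\langle u_0,(T_p+t-AU/\varepsilon)u_0\rangle .$$
Take indices and use (3). ∎

*Proof of (1) and (2).* For (1), apply Lemma 2 with $W=0$, $U=V_+$, $\varepsilon=1/2$, and then (10) with $\sigma=\nu$.

For (2), split $u$ at $|\xi|=3p$ and use $V|u|^2\le2V_+|u_0|^2+2V_+|u_1|^2$. Apply (10) to the low frequencies. On the high frequencies $T_p\ge|\xi|$, so (9) gives $C\int V_+^{\gamma+d}$. ∎

## 3. The semiclassical limit

Let $p\ge1$. We use an energy unit $\lambda$ and a length unit $\ell$, chosen in one of two ways:
$$\text{(I)}\quad\lambda=\ell=1;\qquad\qquad\text{(II)}\quad\lambda=p^{-1},\quad \ell=p^{\theta/d}.$$
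Put
$$\hbar=\ell^{-1}\operatorname{diag}\big(p^{-1},(\lambda p)^{-1/2},\dots,(\lambda p)^{-1/2}\big),\qquad \tau_p(k)=\lambda^{-1}T_p\big(pk_1,\sqrt{\lambda p}\,k'\big).$$
The substitution $x=\ell y$ turns $\lambda^{-1}H_p(V)$ into
$$\mathcal A_p=\tau_p(\hbar D)-W_p,\qquad W_p(y)=\lambda^{-1}V(\ell y).$$
The number $J=1/\det\hbar$ equals $p^{\nu+1}$ in case (I) and $p^{1+\theta}$ in case (II). In both cases $\|\hbar\|\le p^{-c}$ for some $c>0$.

Let $\tau=\tau^{(0)}$ in case (I) and $\tau=\tau^{(M)}$ in case (II). Expanding the square roots in (4) shows that $\tau_p\to\tau$ locally uniformly in $\Sigma$, and that $\tau_p\to\infty$ outside $\overline\Sigma$. The finite level sets of $\tau$ have measure zero. By (7),
$$\{\tau_p\le E\}\subset\{|k_1|\le2,\ |k'|^2\le E\}\qquad(E\le p).\tag{11}$$
Define
$$\rho^{W}(y)=(2\pi)^{-d}\int(\tau(k)-W(y))_-^\gamma\,dk,$$
where $s_-^0=1_{\{s<0\}}$.

**Proposition 3.** *Suppose $W_p\to W$ in $L^2_{\rm loc}(\mathbb R^d\setminus\{0\})$. Let $p\to\infty$ through values for which $\mathcal A_p$ has discrete negative spectrum, and let $\rho_p$ be the density of $(\mathcal A_p)_-^\gamma$. For every bounded $U\ge0$ with $U\rho^W\in L^1$,*
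$$\int U\,(\rho^W-J^{-1}\rho_p)_+\to0 .$$
*In particular, $\liminf J^{-1}\operatorname{tr}(\mathcal A_p)_-^\gamma\ge\int\rho^W$, whether or not the integral is finite.*

*Proof.* Fix $k\in\Sigma$. The operator $\mathcal A_{p,k}=e^{-i\hbar^{-1}k\cdot y}\mathcal A_pe^{i\hbar^{-1}k\cdot y}$ acts on $C_c^\infty$ as $\tau_p(k+\hbar D)-W_p$.

The symbols $\tau_p(k+\hbar\xi)$ tend to $\tau(k)$, and they are bounded by a fixed polynomial in $|\xi|$. Indeed, they are uniformly bounded when $|\hbar\xi|\le\delta$, for a small $\delta=\delta(k)$. Otherwise $|\xi|\ge\delta p^c$, and we use $\tau_p(z)\le2p^2|z|$.

Hence $\mathcal A_{p,k}u\to(\tau(k)-W)u$ for $u\in C_c^\infty(\mathbb R^d\setminus\{0\})$, which is a core for the limit. Convergence on a core of the limit implies strong resolvent convergence. Therefore $f(\mathcal A_{p,k})\to f(\tau(k)-W)$ strongly for bounded continuous $f$ (see [RS, §VIII.7]).

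Take $0\le f\in C_c(-\infty,0)$ with $f(s)^2\le s_-^\gamma$, a function $\phi\in C_c(\mathbb R^d)$ with $0\le\phi\le1$, and a compact set $Z\subset\Sigma$. Put
$$r_p(y)=(2\pi)^{-d}\int_Z|(f(\mathcal A_{p,k})\phi)(y)|^2dk,\qquad r(y)=(2\pi)^{-d}\phi(y)^2\int_Zf(\tau(k)-W(y))^2dk .$$
By dominated convergence in $k$, $r_p\to r$ in $L^1$. The operator $f(\mathcal A_p)$ has finite rank; let $F(y,z)$ be its kernel. Plancherel's theorem in $k$ gives
$$r_p(y)\le J^{-1}\int|F(y,z)|^2\phi(z)^2dz\le J^{-1}\rho_p(y).$$
Thus $\limsup\int U(\rho^W-J^{-1}\rho_p)_+\le\int U(\rho^W-r)$. Now let $f$, $\phi$ and $Z$ increase so that $r\uparrow\rho^W$.

For the last assertion, take $U=1_{\{|y|\le n,\ \rho^W\le n\}}$ and let $n\to\infty$. ∎

**Proposition 4.** *If $W$ is bounded and has compact support, then*
$$\limsup_{p\to\infty}J^{-1}\operatorname{tr}(\tau_p(\hbar D)-W)_-^\gamma\le\int\rho^W .$$

*Proof.* Let $n_p(t)$ be the index of $\tau_p(\hbar D)+t-W$. It suffices to show, for each $t\ge0$, that
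$$\limsup J^{-1}n_p(t)\le(2\pi)^{-d}|\{(y,k):\tau(k)+t<W(y)\}|.\tag{12}$$
The case $\gamma>0$ then follows from (3) and the reverse Fatou lemma, since $n_p(t)\le n_p(0)=O(J)$ and $n_p(t)=0$ for $t\ge\|W\|_\infty$.

*Step 1: removing small and large values of the symbol.* Fix a small $\delta\in(0,1)$. Split $(\tau_p+t)^{-1/2}=g_0+g_1+g_2$ according to $\tau_p<\delta$, $\ \delta\le\tau_p\le\delta^{-2}$ and $\tau_p>\delta^{-2}$. Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $\operatorname{supp}W$.

Fix a cube containing $\operatorname{supp}\chi$, with Fourier basis $e^{in\cdot y}$. Let $P$ project onto the modes for which $\hbar n$ lies in $Z=\{|k_1|\le3,\ |k'|\le2\sqrt\delta\}$. For large $p$, $\operatorname{rank}P\le C_\chi\delta^\nu J$. Also,
$$\|(1-P)\chi g_0(\hbar D)\|_{HS}^2=C\int g_0(\hbar\xi)^2\sum_{\hbar n\notin Z}|\hat\chi(n-\xi)|^2\,d\xi .$$
By (11), only terms with $|n-\xi|\ge\sqrt\delta\,p^c$ occur. So the sum decays faster than any power of $p$, uniformly in $\xi$. On the other hand, $\int g_0(\hbar\xi)^2d\xi\le\lambda\ell^d\int_{|\xi|\le2p}T_p^{-1}$ grows at most polynomially, by (6) and $d\ge3$. Hence this Hilbert–Schmidt norm tends to zero.

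For $u\in C_c^\infty$ let $v=(\tau_p(\hbar D)+t)^{1/2}u$, and impose $P\chi g_0(\hbar D)v=0$. For large $p$ we then have $\|\chi u-\chi g_1(\hbar D)v\|\le2\delta\|v\|$. Since $g_1\le\delta^{-1/2}$,
$$\int W|u|^2\le\langle v,Kv\rangle+8\sqrt\delta\,\|W\|_\infty\|v\|^2,\qquad K=g_1(\hbar D)Wg_1(\hbar D).$$
Therefore
$$n_p(t)\le C_\chi\delta^\nu J+n(s,K),\qquad s=1-8\sqrt\delta\,\|W\|_\infty>0.\tag{13}$$

*Step 2: a Szegő-type moment computation.* The functions $b_p=g_1^2$ are uniformly bounded and have a common compact support. They converge almost everywhere, hence in $L^2$, to $b_\infty=(\tau+t)^{-1}1_{\{\delta\le\tau\le\delta^{-2}\}}$.

Let $B=b_p(\hbar D)$. The operator $WB$ is trace class, because $W$ and $b_p$ are bounded with compact support. We have $\|WB\|_{HS}^2=O(J)$ and
$$\|[W,B]\|_{HS}^2=(2\pi)^{-d}J\int|\hat W(z)|^2\,\|b_p(\cdot+\hbar z)-b_p\|_2^2\,dz=o(J).$$

Consider a product of $n\ge2$ factors $W$ and $n$ factors $B$. Exchanging two adjacent different factors changes its trace by $\pm\operatorname{tr}([W,B]Y)$, where $Y$ is a product containing $WB$ or $BW$. This change is $o(J)$. Hence
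$$J^{-1}\operatorname{tr}K^n=J^{-1}\operatorname{tr}(W^nB^n)+o(1)\to(2\pi)^{-d}\iint(W(y)b_\infty(k))^n\,dy\,dk .$$
By Weierstrass' theorem, the same holds with $z^n$ replaced by any continuous function vanishing near $0$. Thus
$$\limsup J^{-1}n(s,K)\le(2\pi)^{-d}|\{s(\tau+t)\le W\}|.$$
Insert this in (13) and let $\delta\to0$ to obtain (12). ∎

## 4. Proofs of Theorem A, the Corollary and Theorem D

*Proof of Theorem A.* Use scaling (I). The set $\{\tau<E\}$ is an ellipsoid with semi-axes $1/2,\sqrt{E/2},\dots,\sqrt{E/2}$. Hence $\rho^V=L_\gamma V_+^{\gamma+\nu}$. Proposition 3 gives the lower bound, so we may assume $V_+\in L^{\gamma+\nu}$.

Let $G_n=\{|x|\le n,\ |V|\le n\}$. Apply Lemma 2 with $W=V1_{G_n}$ and $U=U_n:=V_+1_{G_n^c}$, and then Proposition 4. For fixed $n$ and $\varepsilon$ this gives
$$\frac{R_\gamma(p,V)}{p^{\nu+1}}\le\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^{\gamma+\nu}L_\gamma\int V_+^{\gamma+\nu}+\frac{R^\Lambda_\gamma(p,AU_n/\varepsilon)}{p^{\nu+1}}+o(1).\tag{14}$$
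The lower bound and (14) also hold for $(d,\gamma)=(3,0)$.

In all other cases $\gamma+\nu>1$, and (10) bounds the second term on the right by $C_\varepsilon\int U_n^{\gamma+\nu}$. Letting $p\to\infty$, then $n\to\infty$, then $\varepsilon\to0$ proves the asymptotic formula.

The $L^1$ convergence follows from Proposition 3 and the identity $|f|=f+2f_-$, applied to $f=J^{-1}\rho_{\gamma,p}-\rho^V$. ∎

*Proof of the Corollary.* As in [VW, §9], the variational principle gives
$$\varepsilon\int U\rho_{0,p}\le R_1(p,V+\varepsilon U)-R_1(p,V).$$
Apply Theorem A with $\gamma=1$ and let $\varepsilon\to0$. Since $(\nu+1)L_1=L_0$, we get $\limsup p^{-\nu-1}\int U\rho_{0,p}\le L_0\int UV_+^\nu$. Conclude with Proposition 3 and $|f|=f+2f_-$. ∎

*Proof of Theorem D.* Use scaling (II), so that $R_\gamma(p,V)/p^{1+\theta-\gamma}=J^{-1}\operatorname{tr}(\mathcal A_p)_-^\gamma$. Locally uniformly away from $0$,
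$$W_p\to W_\Phi:=\Phi(y/|y|)\,|y|^{-d/\theta}.$$
Since $|\{W_\Phi>s\}|=s^{-\theta}d^{-1}\int\Phi_+^\theta$, a beta integral shows that $\int\rho^{W_\Phi}$ is the constant in the theorem. Call it $C(\Phi)$. It is finite because $d-1<2(\theta-\gamma)<d$. Proposition 3 gives the lower bound.

For the upper bound, fix $n$ and $\varepsilon$. For large $p$ we have $V\le W+U'+U''$, where
$$W=W_{\Phi+\varepsilon}1_{\{\ell/n\le|x|\le n\ell\}},\qquad U'=V_+1_{\{|x|<\ell/n\}},\qquad U''=V_+1_{\{|x|>n\ell\}}.$$
Apply Lemma 2. After rescaling, $W^\varepsilon$ is a fixed bounded function with compact support. By Proposition 4, its contribution to the limit superior is at most $C\big(\frac{1+\varepsilon}{1-\varepsilon}(\Phi+\varepsilon)\big)$.

To $U''$ apply (10) with $\sigma=d/2>\theta-\gamma$. To $U'$ apply (10) with $\sigma=\nu<\theta-\gamma$; if $(d,\gamma)=(3,0)$, take instead any $\sigma\in(1,\theta)$ and recall that $V\in L^2_{\rm loc}$. Since $p^{1+\sigma}\ell^{\,d-d(\gamma+\sigma)/\theta}=p^{1+\theta-\gamma}$, we obtain, for some $c>0$,
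$$R^\Lambda_\gamma\big(p,A(U'+U'')/\varepsilon\big)\le C_\varepsilon\big(n^{-c}+o(1)\big)p^{1+\theta-\gamma}.$$
Let $p\to\infty$, then $n\to\infty$, then $\varepsilon\to0$. ∎

## 5. The counting function in three dimensions

From now on $d=3$.

**Proposition 5.** *Let $0\le U\in L^1(\mathbb R^3)$ and $\Lambda=2^l$. There are numbers $h_j\ge0$ and $C=C(\Lambda,M)$ such that*
$$R_0^\Lambda(p,U)\le Cp^2\Big(\int U+h_j\Big)\qquad(p\in\Delta_j,\ p\ge M),\tag{15}$$
$$\sum_{i\le j}h_i\le Cj\int U,\qquad\sum_jh_j\le C\,\mathcal H(U),\qquad\sum_j\frac{h_j}j\le C\int U\log(2+U).\tag{16}$$

As in Cwikel's method [C], we split off a Hilbert–Schmidt part. Here the splitting is determined by where the mass of $U$ is unevenly distributed. The other part is treated by piecewise polynomial approximation, in the spirit of Birman and Solomyak (see [So]), and is controlled by $\int U$ alone.

*Proof.* We prove the statement with $\Lambda p\in\Delta_j$ in place of $p\in\Delta_j$. Shifting $j$ by $l$ changes only the constants.

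*Step 1: unbalanced boxes.* A *box of level* $k\ge1$ is a set $I\times S$, where $I$ is a dyadic interval of length at most $1$ and $S\subset\mathbb R^2$ is a dyadic square of side $2^{-k}$. Its *children* are the four boxes $I\times S'$ of level $k+1$ with $S'\subset S$.

Call a box $X$ *unbalanced* if some child $X'$ has $U[X']>U[X]/2$, and *balanced* otherwise. Let $B_k$ be the union of all unbalanced boxes of level $k$. These sets do not depend on $p$. We claim that, for each unit cube $Q$,
$$\sum_{k\ge1}U[B_k\cap Q]\le8\,\mathcal H_Q(U).\tag{17}$$

We may assume $\mathcal H_Q(U)<\infty$. Let $\bar U_k(x_1,\cdot)$ be obtained by averaging $U(x_1,\cdot)$ over the dyadic squares of side $2^{-k}$.

By Pinsker's inequality, a probability vector on four points with an entry above $1/2$ has relative entropy at least $2(1/4)^2=1/8$ with respect to the uniform vector. Together with the log-sum inequality, this gives for an unbalanced box
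$$\frac18U[I\times S]\le\sum_{S'}U[I\times S']\log\frac{4U[I\times S']}{U[I\times S]}\le\int_I\Big(\int_S\bar U_{k+1}\log\frac{\bar U_{k+1}}{\bar U_k}\,dx'\Big)dx_1 .$$
The inner integral is nonnegative for all $S$ and almost all $x_1$. For fixed $S$, the maximal intervals $I$ with $I\times S$ unbalanced are disjoint. Summing over these intervals and over $S$ gives
$$U[B_k\cap Q]\le8(e_{k+1}-e_k),\qquad e_k=\int_Q\bar U_k\log\bar U_k .$$
By Jensen's inequality, $U[Q]\log U[Q]\le e_k\le\int_QU\log U$. Summation over $k$ proves (17).

*Step 2: the balanced part.* Let $\mathcal G_j$ be the space of $u\in L^2$ with $\hat u$ supported in $\{|\eta|\le2^j,\ 1<|\zeta|\le2^j\}$. Write $u=\sum_{k=1}^ju_k$, where $u_k$ is the part with $2^{k-1}<|\zeta|\le2^k$. Give $\mathcal G_j$ the Hilbert norm $\|u\|_*^2=\sum_k4^k\|u_k\|^2$. Decompose
$$u=Fu+Gu,\qquad Fu=\sum_k1_{B_k}u_k,\qquad Gu=\sum_k1_{B_k^c}u_k .$$
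We claim that for each $t>0$ there is a subspace of $\mathcal G_j$, of codimension at most $Ct^{-1}\int U$, on which
$$\int U|Gu|^2\le Ct\,2^j\|u\|_*^2.\tag{18}$$

Let $\mathcal X$ be the family of boxes of levels $1,\dots,j$ with $|I|=2^{-j}$. For $X\in\mathcal X$ of level $k$, with lower corner $z_X$, and for multi-indices $\alpha\in\mathbb N_0^3$, put
$$c_{X,\alpha}=2^{-j\alpha_1-k(\alpha_2+\alpha_3)}\partial^\alpha u_k(z_X),\qquad\beta_X=\sum_\alpha\frac{2^{|\alpha|}}{\alpha!}|c_{X,\alpha}| .$$
The corners of level $k$ form a lattice whose dual cell contains $\operatorname{supp}\hat u_k$. Parseval's identity therefore gives $\sum_{X\text{ of level }k}|c_{X,\alpha}|^2\le2^j4^k\|u_k\|^2$. By Minkowski's inequality,
$$\Big(\sum_{X\in\mathcal X}\beta_X^2\Big)^{1/2}\le e^6\,2^{j/2}\|u\|_* .\tag{19}$$
Since $u_k$ is entire, Taylor's formula gives $\sup_X|u_k|\le\beta_X$. If $c_{X,\alpha}=0$ for all $|\alpha|<i$, it gives $\sup_X|u_k|\le2^{-i}\beta_X$.

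For $i\in\mathbb Z$, let $\mathcal X_i$ consist of the balanced $X\in\mathcal X$ with $2^{i-1}t<U[X]\le2^it$. Two boxes of $\mathcal X$ are nested or disjoint, and a box of $\mathcal X$ strictly inside a balanced one has at most half its mass. So the boxes of $\mathcal X_i$ are disjoint, and $\#\mathcal X_i\le2^{1-i}t^{-1}\int U$.

Impose $c_{X,\alpha}=0$ for all $i\ge1$, $X\in\mathcal X_i$ and $|\alpha|<i$. The number of conditions is at most $\sum_{i\ge1}i^32^{1-i}t^{-1}\int U$.

If $x\notin B_k$, the box of $\mathcal X$ of level $k$ containing $x$ is balanced. Hence, almost everywhere with respect to $U\,dx$,
$$|Gu|\le\sum_{i\in\mathbb Z}2^{-\max(i,0)}\sum_{X\in\mathcal X_i}\beta_X1_X .$$
By disjointness within each $\mathcal X_i$,
$$\Big(\int U|Gu|^2\Big)^{1/2}\le\sum_{i\in\mathbb Z}2^{-\max(i,0)}(2^it)^{1/2}\Big(\sum_{X\in\mathcal X}\beta_X^2\Big)^{1/2}.$$
The series in $i$ converges, so (19) proves (18).

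*Step 3: proof of (15).* Let $K_j$ be the operator on $\mathcal G_j$ with form $\int U|Fu|^2$. The functional $u\mapsto u_k(x)$ has squared norm at most $(2\pi)^{-3}\,2^{j+1}\pi\le2^j$, and these functionals are orthogonal for different $k$. So for any measurable set $E$, the form $\int_EU|Fu|^2$ has trace at most
$$2^j\sum_{k=1}^jU[B_k\cap E].\tag{20}$$

Let $\Lambda p\in\Delta_j$, and let $\hat u$ be supported in $|\xi|\le\Lambda p$. Split $u=u'+u''$ according to $|\zeta|>1$ and $|\zeta|\le1$, and use $U|u|^2\le2U|u'|^2+2U|u''|^2$.

By (8) and (6), the index of $T_p-2U$ on the functions $u''$ is at most
$$C\int U\cdot\int_{\mathbb R}\int_{|\zeta|\le1}\frac{p\,d\zeta\,d\eta}{|\zeta|^2+M^2\eta^2/p^2}=C\,\frac{2\pi^2p^2}M\int U .$$

Next, $u'\in\mathcal G_j$. By (6), $\langle u',T_pu'\rangle\ge8s_j\|u'\|_*^2$, where $s_j=c_12^{-j}$ and $c_1=c_1(\Lambda)>0$. Thus
$$\langle u',(T_p-2U)u'\rangle\ge4\Big(s_j\|u'\|_*^2-\int U|Gu'|^2\Big)+4\Big(s_j\|u'\|_*^2-\int U|Fu'|^2\Big).$$
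By (18), with $t$ a small multiple of $4^{-j}$, the first bracket has index at most $C4^j\int U$. The second has index at most $n(s_j,K_j)$. This proves (15) with
$$h_j=4^{-j}\,n(s_j,K_j).$$

*Step 4: summation over $j$.* The two maps $u\mapsto e^{\pm i2^jx_1}u$ are isometries $\mathcal G_j\to\mathcal G_{j+1}$. Their ranges are orthogonal, and they preserve $|Fu|$. Recall that $\operatorname{tr}(K-s)_+$ is the supremum of $\sum_n(\langle v_n,Kv_n\rangle-s)$ over finite orthonormal systems. Therefore
$$\operatorname{tr}(K_{j+1}-s)_+\ge2\operatorname{tr}(K_j-s)_+\qquad(s>0).$$
Put $\Psi_j=2^{-j}\operatorname{tr}(K_j-s_j)_+$. Then
$$\Psi_{j+1}\ge2^{-j}\operatorname{tr}(K_j-s_j/2)_+\ge\Psi_j+\tfrac12c_1h_j .$$
So $\sum_{i<j}h_i\le C\Psi_j$. By (20), $\Psi_j\le j\int U$. This is the first bound in (16).

For the other two, call a unit cube *light* if $U[Q]\le c_28^{-j}$. We have $\sup_Q|Fu|^2\le j\sum_{X\in\mathcal X,\,X\subset Q}\beta_X^2$. By (19), if $c_2>0$ is small enough,
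$$\sum_{Q\text{ light}}\int_QU|Fu|^2\le c_28^{-j}\,j\,e^{12}2^j\|u\|_*^2\le s_j\|u\|_*^2 .$$
By the min-max principle, $\operatorname{tr}(K_j-s_j)_+$ is then at most the trace of the form over the remaining cubes. Now (20) and (17) give
$$\sum_{i<j}h_i\le C\sum_{Q:\ U[Q]>c_28^{-j}}\mathcal H_Q(U).\tag{21}$$
This implies the second bound in (16).

Finally, multiply (21) by $j^{-2}$ and sum over $j$:
$$\sum_i\frac{h_i}i\le C\sum_{Q:\ U[Q]>0}\frac{\mathcal H_Q(U)}{1+\log_+(1/U[Q])}.$$
Since $\mathcal H_Q(U)\le\int_QU\log(2+U)+U[Q]\log_+(1/U[Q])$, the third bound follows. ∎

*Proof of Theorem B(a), B(b) and Theorem C(a).* Proposition 3 gives $\liminf p^{-2}N_p(V)\ge w:=w(V)$, so we may assume $w<\infty$. Put $x_j=\sup_{p\in\Delta_j}p^{-2}N_p(V)$.

Given $\delta>0$, choose $\varepsilon$ small and then $n$ large in (14). Apply Proposition 5 to $U=AU_n/\varepsilon$, whose integral can be made as small as we like. After absorbing a constant into $h_j$, we get
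$$x_j\le w+\delta+h_j\quad\text{for large }j,\qquad\sum_{i\le j}h_i\le\delta j.\tag{22}$$
Hence $\liminf x_j\le w+2\delta$. This proves B(a).

For C(a), the inequality $s\log(1/s)\le1/2$ shows that $\mathcal H_Q(U_n)\le\mathcal H_Q(V_+)+V_+[Q]$, because $0\le U_n\le V_+$. Also, $\mathcal H$ is homogeneous of degree one. So $\sum_jh_j<\infty$ in (22), and $\limsup x_j\le w+\delta$. This proves the asymptotic formula. The $L^1$ convergence follows as in Theorem A.

The inequalities in B(b) follow from Proposition 5 and $N_p(V)\le R_0^\Lambda(p,2AV_+)$, which is Lemma 2 with $W=0$.

It remains to construct $\mathcal J$. Under the hypothesis of B(b), $\sum_jh_j/j<\infty$ in (22). For large $j$ in $\mathcal J_\delta=\{j:x_j>w+2\delta\}$ we have $h_j>\delta$, and hence $1+x_j\le C_\delta h_j$. So $\mathcal J_{1/m}$ has a tail on which $\sum(1+x_j)/j\le2^{-m}$. Let $\mathcal J$ be the union of these tails over $m\geq1$. Then $\limsup_{j\notin\mathcal J}x_j\le w$, as required. ∎

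## 6. Counterexamples

A *tube* is a set $I\times B(z,\varrho)$, where $I$ is an interval of length $1$ and $B(z,\varrho)\subset\mathbb R^2$ is a disc of radius $\varrho\le1$. For $r<\varrho$, its *core* of radius $r$ is $I\times B(z,r)$.

**Lemma 6.** *There are $C_0,c_0,p_0>0$, depending only on $M$ and $\mu_\pm$, with the following property. Let $V\ge0$ be admissible and $p\ge p_0$. Suppose there are $n$ disjoint tubes, of radii $\varrho_i$, with $V\ge v_i$ on cores of radii $r_i$, and*
$$p\,v_i\,r_i^2\log(\varrho_i/r_i)\ge C_0 .$$
*Then $N_p(V)\ge c_0\,p\,n$.*

*Proof.* Let $\kappa=\frac12\min\mu_\pm$. From (4) we get $T_p\le q^2/(\mu_+\mu_-\mathcal E)$ for $|\eta|\le\kappa p$, and $T_p\le|\xi|^2/(2\mu_+\mu_-\mathcal E)$ everywhere. Hence, for every integer $m\ge1$,
$$\mu_+\mu_-\,p\,T_p(\xi)\le|\zeta|^2+M^2+p^2\Big(\frac\eta{\kappa p}\Big)^{2m}.\tag{23}$$
The right side is the symbol of a differential operator. Its form therefore has no cross terms between different tubes.

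Take $m=\lfloor\kappa p/(8\pi)\rfloor$. Choose $p_0\ge M$ such that $m\ge1$ and $p^24^{-m}\le1$ for $p\ge p_0$. In one tube, say with $I=[0,1]$, consider the functions $u=f(x_1)\varphi(x')$ defined as follows.

The function $\varphi$ equals $1$ on $B(z,r)$, equals $\log(\varrho/|x'-z|)/\log(\varrho/r)$ on the annulus, and vanishes outside $B(z,\varrho)$. By Poincaré's inequality,
$$\|\varphi\|^2\le\|\nabla\varphi\|^2=\frac{2\pi}{\log(\varrho/r)}.$$

The function $f$ ranges over the $(2m+1)$-dimensional space
$$f(x_1)=1_{[0,1]}(x_1)\,\sin^{2m}(\pi x_1)\sum_{|l|\le m}c_l\,e^{2\pi ilx_1}.$$
On $[0,1]$, $f$ is a trigonometric polynomial of degree at most $2m$, and it vanishes to order $2m$ at the endpoints. So $f\in H^m(\mathbb R)$ and $\|f^{(m)}\|\le(4\pi m)^m\|f\|\le(\kappa p/2)^m\|f\|$.

The form of the right side of (23) at $u$ is thus at most $2\pi(M^2+2)\|f\|^2/\log(\varrho/r)$. On the other hand, $\int V|u|^2\ge\pi vr^2\|f\|^2$. With $C_0=3(M^2+2)/(\mu_+\mu_-)$, the form of $T_p-V$ is negative definite on the span of these functions over all tubes.

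This span has dimension $(2m+1)n\ge\kappa pn/(8\pi)$. Its elements are bounded, compactly supported and in $H^1$, so mollification gives a negative subspace of $C_c^\infty$ of the same dimension. ∎

*Proof of Theorem B(c).* Choose $\varepsilon_j\to0$ with $\varepsilon_j\ge1/j$ and $\sum_j\omega_j/(j\varepsilon_j)<\infty$. Put
$$r_j=e^{-j\varepsilon_j},\qquad v_j=\frac{C_0\,2^{1-j}}{r_j^2\,j\varepsilon_j},\qquad n_j=\lceil2^j\omega_j/c_0\rceil .$$
Fix $0\le\phi\in C_c^\infty(\{|x|<3\})$ with $\phi=1$ on $[0,1]\times B(0,1)$. Let $V$ be the sum, over all $j$, of $n_j$ translates of $v_j\phi(x_1,x'/r_j)$, with all centres at mutual distance at least $10$. Then
$$\int V\le C\sum_jn_jv_jr_j^2\le C\sum_j\frac{\omega_j+2^{-j}}{j\varepsilon_j}<\infty .$$
The derivatives of order $m\ge0$ of the $j$-th bumps are at most $C_m2^{-j}e^{(m+2)j\varepsilon_j}$, which tends to $0$. So $V$ and all its derivatives are bounded.

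For $p\in\Delta_j$ we have $pv_jr_j^2\log(1/r_j)\ge C_0$. Lemma 6, with tubes of radius $1$, gives $N_p(V)\ge c_0pn_j\ge\omega_jp^2$ for large $j$. ∎

*Proof of Theorem C(b).* For $V[Q]>0$ and $k\ge1$ put
$$E_{Q,k}=\{x\in Q:\ 2^kV[Q]\le V(x)<2^{k+1}V[Q]\},\qquad\alpha_{Q,k}=2^k|E_{Q,k}| .$$
Then $\sum_k\alpha_{Q,k}\le1$, and
$$\infty=\mathcal H(V)\le\int V+4\sum_{Q,k}k\,V[Q]\,\alpha_{Q,k}.$$
So there are disjoint finite sets $\mathcal I_j$ of pairs $(Q,k)$ with $\alpha_{Q,k}>0$ such that $\sum_{\mathcal I_j}kV[Q]\alpha_{Q,k}\ge j$. For each cube $Q=I\times S$, choose disjoint rectangles $S_{Q,k}\subset S$ of areas $\alpha_{Q,k}$.

For $(Q,k)\in\mathcal I_j$ and a number $p_j$ to be chosen, define
$$v=2^kV[Q],\qquad\varrho^2=\frac{2C_0}{p_j\,V[Q]\,k\log2},\qquad r=2^{-k/2}\varrho .$$
Then $p_jvr^2\log(\varrho/r)=C_0$. Take $p_j\ge\max\{j,p_0\}$ so large that, for every $(Q,k)\in\mathcal I_j$, we have $\varrho\le1$ and $S_{Q,k}$ contains at least $\alpha_{Q,k}/(8\varrho^2)$ disjoint discs of radius $\varrho$.

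The cores of the tubes over these discs have total volume at most $2^{-k}\alpha_{Q,k}=|E_{Q,k}|$. Measurable sets of equal finite Lebesgue measure are isomorphic as measure spaces. We can therefore rearrange $V$ within each $Q$ into a function $\tilde V$ with $\tilde V\ge2^kV[Q]$ on the cores belonging to $(Q,k)$, for all $k$ simultaneously.

Since $\tilde V\in L^3$, it is admissible. Lemma 6 gives, with $c>0$ independent of $j$,
$$N_{p_j}(\tilde V)\ge c_0p_j\sum_{\mathcal I_j}\frac{\alpha_{Q,k}}{8\varrho^2}=c\,p_j^2\sum_{\mathcal I_j}k\,V[Q]\,\alpha_{Q,k}\ge c\,j\,p_j^2 .$$
This proves the theorem. ∎
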